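\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sg}{\mathsf g}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Optimal Fine Boundary Regularity]{The Optimal Fine Boundary Regularity For The Fractional $p$- And $(p,q)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $(-\Delta)^s_pu+(-\Delta)^s_qu=f$ in a bounded $C^{1,1}$ domain and vanish outside it, and let $d$ be the distance to the boundary. For bounded $f\ge0$ we find the optimal H\"older exponent of $u/d^s$, for all $0<s<1$ and $1<p\le q<\infty$. For sign changing $f$ we find it when $s<1-1/p$. The result is new already for the fractional $p$-Laplacian with $p\neq2$. The exponent is governed by the complex zeros of an explicit function, and it is elementary when $q\le3$. For $f\ge0$ and $p=q\to\infty$ it is asymptotic to $\pi^4s/(3\log^3p)$, and for large $p$ it does not improve even for smooth positive radial data in a ball.
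\end{abstract}
\maketitle

\section{Introduction}

For $0<s<1$ and $p>1$, the fractional $p$-Laplacian is the operator
\[
(-\Delta)^s_pu(x)=2\PV\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
\]
This article concerns the boundary behaviour of the weak solution of
\begin{equation}\label{P}
\cL u:=(-\Delta)^s_pu+(-\Delta)^s_qu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
\end{equation}
where $1<p\le q<\infty$. The choice $q=p$ gives the fractional $p$-Laplacian. Solutions vanish like $d^s$, where $d=\operatorname{dist}(\cdot,\Omega^c)$, and the quotient $u/d^s$ takes over the role of the normal derivative.

We first recall what is known about this quotient. For $p=q=2$, Ros-Oton and Serra \cite{RS14,RS16} proved that $u/d^s\in C^\alpha(\overline\Omega)$ for all $\alpha<s$ when $f$ is bounded, and Grubb \cite{Gr} proved that $u/d^s\in C^\infty(\overline\Omega)$ when $f$ and $\Omega$ are smooth. For the fractional $p$-Laplacian, H\"older continuity of $u/d^s$ is due to Iannizzotto, Mosconi and Squassina \cite{IMS20} for $p\ge2$, and to Iannizzotto and Mosconi for $p<2$ \cite{IM24} and for unbounded data \cite{IM26}. Dhanya, Jana, Kumar and Tiwari \cite{DJKT} obtained it for \eqref{P} with $2\le p\le q$, provided $f\ge0$ or $s<1/q$. Nystr\"om \cite{Ny} proved H\"older continuity of quotients of positive fractional $p$-harmonic functions in Reifenberg flat domains for $2\le p<2/(1-s)$. Applications are surveyed in \cite{Ia}, and a recent one is the Pohozaev identity of \cite{Or}.

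In all of these nonlinear results the exponent is small and undetermined. This contrasts with the interior theory, where sharp exponents \cite{BLS,BT} and gradient estimates \cite{GJS} are available. Our aim is to find the exponent.

For $t>1$ and complex $\gamma$ with $-1\le\re\gamma<s$, define the \emph{indicial function}
\begin{equation}\label{m}
m_t(\gamma)=\int_0^1(\tau^{-\gamma}-1)(1-\tau^{1+\gamma})\,\frac{\tau^{s-1}(1-\tau^s)^{t-2}}{(1-\tau)^{1+st}}\,d\tau .
\end{equation}
Let $\gamma_*=\gamma_*(s,p,q)$ be the infimum of $\re\gamma$ over the zeros, in the strip $0<\re\gamma<s$, of all convex combinations of $m_p$ and $m_q$. If there are no such zeros, put $\gamma_*=s$. Let also
\[
\beta_*=\frac{s}{p-1}\max\Big\{\frac1{1-s},\ \frac p2\Big\}.
\]

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a bounded $C^{1,1}$ domain, $0<s<1$, $1<p\le q<\infty$ and $f\in L^\infty(\Omega)$. Let $u$ be the weak solution of \eqref{P}. Suppose that one of the following holds:
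\begin{itemize}
\item[(a)] $f\ge0$ and $0<\alpha<\min\{\beta_*,\gamma_*\}$;
\item[(b)] $s<1-\frac1p$ and $0<\alpha<\min\{\frac s{p-1},\gamma_*\}$.
\end{itemize}
Then $u/d^s\in C^\alpha(\overline\Omega)$. Its norm is bounded in terms of $N,s,p,q,\alpha,\Omega,\|f\|_\infty$ and, in case (a), of a positive lower bound for $u/d^s$, which exists unless $f\equiv0$.
\end{theorem}

Both thresholds are optimal, for every value of the parameters.

\begin{theorem}\label{sharp}
Let $\Omega=B_1\subset\R^N$, $N\ge1$, and $0<\alpha<1$. In each of the following cases there is $f\in L^\infty(B_1)$ for which $u/d^s\notin C^\alpha(\overline{B_1})$:
\begin{itemize}
\item[(a)] $\alpha>\min\{\beta_*,\gamma_*\}$, and here $\inf f>0$;
\item[(b)] $s<1-\frac1p$ and $\alpha>\min\{\frac s{p-1},\gamma_*\}$.
\end{itemize}
If $\gamma_*<s$ and $\alpha>\gamma_*$, then $f$ can be taken positive, radial and in $C^\infty(\overline{B_1})$.
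\end{theorem}

\begin{theorem}\label{values}
One always has $\gamma_*>0$, and $\gamma_*=s$ if $q\le3$. For fixed $s$,
\[
\gamma_*(s,p,p)=\frac{\pi^4s}{3(\log p)^3}\,(1+o(1))\qquad\text{as }p\to\infty .
\]
\end{theorem}

Thus, for $f\ge0$ and $q\le3$, the optimal exponent equals
\[
s\ \text{ if }1-s\le\tfrac1{p-1},\qquad
\frac{s}{(p-1)(1-s)}\ \text{ if }\tfrac1{p-1}\le1-s\le\tfrac2p,\qquad
\frac{sp}{2(p-1)}\ \text{ if }1-s\ge\tfrac2p .
\]
For large $q$ a different obstruction takes over, since $\gamma_*(s,p,q)\le\gamma_*(s,q,q)$. The functions $m_t$ are positive on $(0,s)$, so the relevant zeros $a+ib$ are not real. They correspond to oscillating perturbations $d^{\,a}\cos(b\log d)$ of $u/d^s$, and smooth data do not remove them. So neither the $C^{s-\e}$ estimate nor the smoothness theorem of the linear theory extends to large $p$.

Theorem \ref{main} contains both cases of \cite[Theorem 1.1]{DJKT}, because $1/q\le1-1/p$ when $2\le p\le q$. We do not decide whether the threshold exponents are attained, and we do not treat sign changing data when $s\ge1-1/p$.

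Let us describe the proof. The weak Harnack inequalities of \cite{IMS20,DJKT} reduce the oscillation of $u/d^s$ by an unknown factor at each scale. We use instead a blow-up argument of the type found in \cite{RS16}, and linearize at the half-space solution $(x_N)_+^s$, as one does in free boundary problems (see \cite{RW}). The resulting kernel is the half-space case of the transformed kernel in \cite{Ny}. Its order $2-p(1-s)$ may be zero or negative, so the usual compactness estimates are missing. We replace them by a combination of weak limits and the half-relaxed limits of \cite{BP}. The Mellin transform then brings in the zeros of \eqref{m}, as in Kondrat'ev's theory \cite{Ko}. The exponent $\beta_*$ comes from an interior estimate for the difference between $u$ and the half-space solution. We prove it by the method of Ishii and Lions \cite{IL}, which Biswas and Topp \cite{BT} adapted to the fractional $p$-Laplacian.

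The paper is organized as follows. Sections \ref{s2} and \ref{s3} contain the comparison tools and the barriers. Section \ref{s4} proves Theorem \ref{values}, and Section \ref{s5} studies the linearized problem. The two parts of Theorem \ref{main} are proved in Sections \ref{s6} and \ref{s7}, and Theorem \ref{sharp} in Section \ref{s8}. The interior estimate is in Appendix \ref{app}.

\section{Preliminaries}\label{s2}

\noindent\underline{\textbf{Notation}}. We write $J_t(a)=|a|^{t-2}a$, $J=J_p$, $p'=p/(p-1)$ and
\[
\sigma=2-p(1-s),\qquad H=\{x_N>0\},\qquad U(x)=(x_N)_+^s,\qquad D_zu(x)=u(x+z)-u(x).
\]
The conditions $\sigma<1$, $sp'<1$ and $s<1-1/p$ are equivalent. A vector $h$ is \emph{tangential} if $h_N=0$. The symbol $\simeq$ denotes two-sided bounds up to constants, and sums over $\rho$ are dyadic. We often use
\begin{equation}\label{J}
J(a+b)-J(a)\simeq(|a|+b)^{p-2}b\qquad(a\in\R,\ b>0).
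\end{equation}
The right side is increasing in $b$.

For an odd increasing continuous function $g$, put $\sg(a,z)=g(a/|z|^s)|z|^{-N-s}$ and
\[
L_gu(x)=-\PV\int\sg(D_zu(x),z)\,dz,\qquad
\langle L_gu,\varphi\rangle=\frac12\iint\sg(D_zu(x),z)D_z\varphi(x)\,dz\,dx .
\]
Then $\cL=L_g$ for $g=2J_p+2J_q$, and the solution of \eqref{P} is taken in $W^{s,p}_0(\Omega)\cap W^{s,q}_0(\Omega)$. Equations and inequalities are meant weakly, for functions with locally finite energy and finite tail. For our explicit barriers the truncated integrals converge locally boundedly, so pointwise bounds are also weak bounds.

We call $g$ \emph{admissible} if $g'$ is locally Lipschitz away from $0$ and
\[
\Lambda^{-1}|a|^{p-2}\le g'(a)\le\Lambda|a|^{p-2},\qquad|g''(a)|\le\Lambda|a|^{p-3}.
\]
In that case $\sg(a,z)-\sg(b,z)\simeq(J(a)-J(b))|z|^{-N-sp}$ for $a\ge b$. The letter $L$ denotes $L_g$ for an admissible $g$, and constants depend on $g$ only through $\Lambda$. The function $g_A(a)=A^{1-p}g(Aa)$ is admissible with the same $\Lambda$. If $O$ is orthogonal, then
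\begin{equation}\label{scale}
v(x)=A^{-1}r^{-s}u(\bar x+rOx)\quad\text{satisfies}\quad L_{g_A}v(x)=r^sA^{1-p}(L_gu)(\bar x+rOx).
\end{equation}

Our comparison principle is a variant of the nonlocal superposition principle of \cite{IMS16,IMS20}.

\begin{lemma}\label{gain}
Let $P=u_2-u_1$. Assume that $P_-$ has bounded support and that $Lu_1\le Lu_2+E$ holds when tested with $P_-$. For $i=1$ or $i=2$, set
\[
\cG(x)=\int_{\{P(x+z)>0\}}\big(|D_zu_i(x)|+P(x+z)\big)^{p-2}P(x+z)\,\frac{dz}{|z|^{N+sp}} .
\]
There is $c_1>0$ such that, if $c_1\cG>E$ on $\{P<0\}$, then $P\ge0$. The same holds for $\cL$, and then the corresponding integral with $q$ may be added to $\cG$.
\end{lemma}

\begin{proof}
The integrand of $\langle Lu_1-Lu_2,P_-\rangle$ is non-negative. Keep only the pairs of points at which $P$ has opposite signs. By \eqref{J} this gives $c_1\int\cG P_-\le\int EP_-$.
\end{proof}

\begin{lemma}\label{mono}
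Let $\Phi$ be non-decreasing, let $\ell_0$ be affine with gradient $\xi\ne0$, and let $|\ell-\ell_0|\le\eta$ on $B_\rho(x)$. With $I=\{a:|a-\ell_0(x)|\le|\xi|\rho+\eta\}$,
\[
\int_{B_\rho(x)}|\Phi(\ell)-\Phi(\ell_0)|\le C\rho^{N-1}\frac\eta{|\xi|}\osc_I\Phi .
\]
\end{lemma}

\begin{proof}
Bound the integrand by $\Phi(\ell_0+\eta)-\Phi(\ell_0-\eta)$ and integrate first in the direction $\xi$.
\end{proof}

We record two consequences. Suppose that $\ell(x)=\ell_0(x)>0$, $|\xi|\simeq1$ and $\eta\le C\rho$. The choice $\Phi(a)=J(a_+^s-\ell(x)^s)$ gives
\begin{equation}\label{ann}
\int_{\frac\rho2<|z|<\rho}\big|\sg(D_z\ell_+^s(x),z)-\sg(D_z(\ell_0)_+^s(x),z)\big|\,dz\le\frac{C\eta}{\rho^{1+s}}\min\Big\{1,\frac\rho{\ell(x)}\Big\}^{(1-s)(p-1)} .
\end{equation}
When $\ell(x)\simeq1$ and $\rho\le1$, the right side is at most $C\eta\rho^{-\sigma}$. Next, let $|\nabla^2\phi|\le\mathsf M$ on $B_\rho(x)$, with $\nabla\phi(x)\ne0$ and $\rho\mathsf M\le C|\nabla\phi(x)|$. Comparing $\phi$ with its tangent plane, whose contribution is odd in $z$, we get
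\begin{equation}\label{pv}
\Big|\PV\int_{B_\rho}\sg(D_z\phi(x),z)\,dz\Big|\le C|\nabla\phi(x)|^{p-2}\,\mathsf M\,\rho^{2-\sigma}.
\end{equation}

The next two lemmas are known for model operators; see \cite{IMS16,FSV} and \cite{KKL} respectively.

\begin{lemma}\label{half}
If $\ell_0$ is affine, then $L((\ell_0)_+^s)=0$ in $\{\ell_0>0\}$.
\end{lemma}

\begin{proof}
On each line through the given point the integral is a multiple of $\PV\int_\R g(aQ)\,d\nu$, where $Q(\tau)=((1+\tau)_+^s-1)/|\tau|^s$ and $d\nu=|\tau|^{-1-s}d\tau$. Let $\tau_1>0$ and $y=Q(\tau_1)$. The sets $\{Q>y\}=(\tau_1,\infty)$ and $\{Q<-y\}=(-y^{-1/s},-\tau_1/(1+\tau_1))$ both have measure $\tau_1^{-s}/s$. As this holds for all $y\in(0,1)$ and $g$ is odd, the integral over $\{|Q|>y\}$ vanishes. That set differs from $\{|\tau|>\tau_1\}$ by a set of measure $O(\tau_1^{1-s})$, and $|Q|\le1$.
\end{proof}

\begin{lemma}\label{visc}
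Let $u$ and $F$ be continuous and $Lu\le F$ near $x$. If $\phi\in C^{1,1}$ touches $u$ from above at $x$ and $\nabla\phi(x)\ne0$, then
$\liminf_{\rho\to0}\int_{|z|>\rho}\sg(D_zu(x),z)\,dz\ge-F(x)$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is a quadratic polynomial and that the contact is strict. For small $\rho$, let $\phi_a$ equal $\phi-a$ in $B_\rho(x)$ and $u$ elsewhere. By \eqref{pv}, $L\phi_a(y)$ is continuous near $(y,a)=(x,0)$. If $L\phi_0(x)>F(x)$, Lemma \ref{gain} gives $\phi_a\ge u$ for small $a>0$, which is false at $x$. Hence $L\phi_0(x)\le F(x)$. Let $\rho\to0$ and use \eqref{pv}.
\end{proof}

\section{Some Basic Estimates}\label{s3}

Fix a bounded function $\varrho\in C^{1,1}(\R^N)$ with $\Omega=\{\varrho>0\}$, equal to the signed distance near $\partial\Omega$ and bounded away from zero elsewhere. Since $d/\varrho$ is positive and Lipschitz on $\overline\Omega$, it suffices to study $w=u/\varrho^s$. Given $\bar x\in\partial\Omega$, let $Oe_N$ be the inner normal at $\bar x$, and put $\varrho_r(x)=\varrho(\bar x+rOx)/r$, $\varrho_0(x)=x_N$ and $V_r=(\varrho_r)_+^s$. Then
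\begin{equation}\label{rho}
|\nabla\varrho_r|\le C,\qquad|\nabla^2\varrho_r|\le Cr,\qquad|\varrho_r(y)-y_N|\le C|y|\min\{1,r|y|\}.
\end{equation}

\begin{lemma}\label{bar}
Let $r\ge0$ be small, $x\in B_3$ and $\varrho_r(x)>0$.
\begin{itemize}
\item[(i)] If $|\chi|\simeq1$, $\osc\chi+\|\nabla\chi\|_\infty+\|\nabla^2\chi\|_\infty\le\e\le C$, and $\e\varrho_r(x)$ is small, then $|L(\chi V_r)(x)|\le C(\e+r^s)$.
\item[(ii)] If $sp'<1$, then $|L(\chi V_r)(x)|\le C\|\chi\|_{C^1(\R^N)}^{p-1}$ for every $\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\chi>0$. Let $\ell=\chi^{1/s}\varrho_r$, and let $\ell_0$ be its tangent plane at $x$. Then \eqref{ann} applies with $\eta=C(\e+r)\rho^2$ for $\rho\le1$, and with $\eta=C\rho(\e+\min\{1,r\rho\})$ for $\rho\ge1$. Sum over $\rho$ and use Lemma \ref{half}.

(ii) By \eqref{scale} we may take $\|\chi\|_{C^1}=1$. By (i) and \eqref{scale}, $L(\chi(x)V_r)(x)$ is bounded. With $a=\varrho_r(x)$ we have $D_z(\chi V_r)=\chi(x)D_zV_r+e$, where $|e|\le C(a+|z|)^s\min\{1,|z|\}$ and $|D_zV_r|\le C|z|(a+|z|)^{s-1}$. Since $p-1>sp$, the integrals against $|z|^{-N-sp}$ of $|e|^{p-1}$ and, if $p>2$, of $|D_zV_r|^{p-2}|e|$ are bounded.
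\end{proof}

Fix an even integer $n>sp'$, and put $\ell_B(x)=1-|x|^n$ and $b=(\ell_B)_+^s$.

\begin{lemma}\label{ball}
Let $\Theta\in C^{1,\nu}((-\infty,1])$, $\nu>s$, be concave, and smooth on $(0,1]$. Suppose that $\Theta(0)=0$ and $\frac12\le\Theta'\le2$. Then $b_\Theta=(\Theta\circ\ell_B)_+^s$ satisfies $c\le(-\Delta)^s_tb_\Theta\le C_\Theta$ in $B_1$ for $t=p,q$, with $c>0$ independent of $\Theta$.
\end{lemma}

\begin{proof}
The function $\ell=\Theta\circ\ell_B$ is concave, so it lies below its tangent plane $\ell_0$ at $x$. By Lemma \ref{half},
\begin{equation}\label{conc}
(-\Delta)^s_tb_\Theta(x)=2\int\frac{J_t(D_z(\ell_0)_+^s(x))-J_t(D_z\ell_+^s(x))}{|z|^{N+st}}\,dz ,
\end{equation}
and the integrand is non-negative. On half of $B_2\setminus B_1$ we have $\ell_0\ge\ell_0(0)\ge\frac12$ and $\ell\le0$. This gives the lower bound. For $|x|\ge\frac12$ the upper bound follows from \eqref{ann} with $\eta=C\rho^{1+\nu}$, the region $|z|>1$ being harmless. For $0<|x|<\frac12$, use \eqref{pv} on $B_{|x|/2}$, which gives $C|x|^{n(t-1)-st}\le C$. Outside that ball use $|D_zb_\Theta|\le C\min\{1,|z|^n\}$.
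\end{proof}

Estimates like the following appear in \cite{IMS16,GKS}. We include a proof that covers our range and gives the dependence needed later.

\begin{lemma}\label{apriori}
Let $u$ solve \eqref{P} with $f$ bounded. Then $|u|\le Cd^s$, with $C$ depending on $\|f\|_\infty$. The seminorm $[u]_{C^s(\R^N)}$ is bounded in terms of $\|u/d^s\|_\infty$ and $\|d^sf\|_\infty$. If $f\ge0$ and $f\not\equiv0$, then $u\ge cd^s$ for some $c>0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{gain} four times. If $u_2$ is a large constant $K$, then $\Omega^c$ contributes $cK^{p-1}$ to $\cG$. So $u$ is bounded above, and likewise below.

Next take $u_2=K\varrho_+^s$ with $K=(1+\|u\|_\infty)\delta^{-s}$. Then $\{P<0\}\subset\{0<\varrho<\delta\}$. There we may take $E=C(K^{p-1}+K^{q-1})$, by Lemma \ref{bar}(i) with $\chi=1$ and $r$ fixed. A ball of radius $\delta$ at distance $\simeq\delta$ on which $\varrho\ge2\delta$ gives $\cG\ge c(K^{p-1}+K^{q-1})\delta^{-s}$. For small $\delta$ we get $u\le K\varrho^s$, and likewise for $-u$.

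Now let $h_0>0$ and $S=\sup_{|h|\ge h_0}|h|^{-s}\|D_hu\|_\infty$, and fix $\theta\in(2^{s-1},1)$. Choose $|h|\ge h_0$ such that $P=\theta S|h|^s+u-u(\cdot+h)$ is negative on a set of positive measure. If $S$ is large, then $d\ge2|h|$ on $\{P<0\}$, so we may take $E=C|h|^{-s}$. Since $P(y)+P(y+h)\ge(2\theta-2^s)S|h|^s$, we have $P\ge cS|h|^s$ on a fixed fraction of $B_{2|h|}(x+3h)$. Thus $\cG\ge cS^{p-1}|h|^{-s}$. This bounds $S$ independently of $h_0$.

Finally let $f\ge0$ and $f\not\equiv0$, so that $u\ge0$ and $u\not\equiv0$. For $B_R(x_0)\subset\Omega$ take $u_1=a\,b((\cdot-x_0)/R)$ and $u_2=u$. For small $a>0$ we have $E\le C_Ra^{p-1}$ and $\cG\ge c$. Hence $u\ge u_1$, with $a$ independent of $x_0$. The interior ball condition completes the proof.
\end{proof}

Fix $M\ge[u]_{C^s}+\|w\|_\infty$, and define an odd function $g$ by
\begin{equation}\label{g}
g'(a)=2|a|^{p-2}\big(p-1+(q-1)\min\{|a|,M\}^{q-p}\big).
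\end{equation}
Then $g$ is admissible and $L_gu=f$. The family $g_A$ extends continuously to $A=0$.

Fix $\alpha\in(0,s)$. We say that a continuous function $v$ is \emph{$(\e,r)$-flat} if
\[
v=(1+\e\omega)V_r,\qquad|\omega(y)|\le C_0(1+|y|)^\alpha,\qquad0<\e\le2,\qquad r^\alpha\le C_0\e,
\]
where $\omega=0$ on $\{\varrho_r\le0\}$, and if one of the following holds:
\[
\text{(F1)}\quad C_0^{-1}\le1+\e\omega\le C_0;\qquad\qquad\text{(F2)}\quad\alpha(p-1)<s\ \text{ and }\ sp'<1 .
\]
Along a sequence of flat functions, $C_0$ is always fixed.

\begin{lemma}\label{tail}
If $v$ is $(\e,r)$-flat, $1<t\le p$, $|a|\le C$ and $R\ge0$, then
\[
\int_{|y|\ge R}\frac{|J_t(v-a)-J_t(U-a)|}{(1+|y|)^{N+st}}\,dy\le C\big(\e(1+R)^{\alpha-s}+\e^{s/\alpha}\big).
\]
\end{lemma}

\begin{proof}
Consider the region $1+|y|\simeq\rho$. If $\e\rho^\alpha$ is small, then $v=\ell_+^s$ there, with $\ell=(1+\e\omega)^{1/s}\varrho_r$. By \eqref{rho}, $|\ell-y_N|\le C\e\rho^{1+\alpha}$. So Lemma \ref{mono} bounds the contribution by $C\e\rho^{\alpha-s}$. Otherwise $\rho\ge c\e^{-1/\alpha}$. The contribution is then at most $C\rho^{-s}$ under (F1), and at most $C(\e\rho^\alpha)^{t-1}\rho^{-s}$ under (F2). Sum over $\rho$.
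\end{proof}

The next lemma excludes boundary layers.

\begin{lemma}\label{layer}
Let $v_k=(1+\e_k\omega_k)V_{r_k}$ be $(\e_k,r_k)$-flat, with $r_k\to0$ and $|L_kv_k|\le C\e_k$ in $B_3\cap\{\varrho_{r_k}>0\}$. If $\omega_k$ tends to a constant $a$ locally uniformly in $H$, then it does so uniformly on $B_1\cap\{\varrho_{r_k}>0\}$.
\end{lemma}

\begin{proof}
We may assume that $\e_k$ converges. Let $\eta>0$ be small, and let $\zeta\in C_c^\infty(B_2;[0,1])$ equal $1$ on $B_1$. Put
\[
\chi=\zeta\,(a+\eta)+(1-\zeta)\max\{a+\eta,\sup\nolimits_{B_4}\omega_k\},\qquad u_2=(1+\e_k\chi)V_{r_k}.
\]
Let $u_1=v_k$ in $B_4$ and $u_1=u_2$ elsewhere. By Lemmas \ref{tail} and \ref{bar}, $L_ku_1\le L_ku_2+C\e_k$ in $B_3\cap\{0<\varrho_{r_k}<\delta_0\}$ for a fixed $\delta_0$. Here we use Lemma \ref{bar}(i) if (F1) holds or $\e_k\to0$, and Lemma \ref{bar}(ii) otherwise.

Fix $\delta\ll\delta_0$. For large $k$ we have $\{P<0\}\subset B_2\cap\{0<\varrho_{r_k}<\delta\}$. If $x$ is in this set and $z\in B_\delta(4\delta e_N)$, then $P(x+z)\ge c\eta\e_k\delta^s$ and $|D_zu_2(x)|+\e_k\delta^s\simeq\delta^s$. Hence $\cG\ge c_\eta\e_k\delta^{-s}$. For small $\delta$, Lemma \ref{gain} gives $\omega_k\le a+\eta$ on $B_1\cap\{\varrho_{r_k}>0\}$. The lower bound is symmetric.
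\end{proof}

\section{The Indicial Function}\label{s4}

\begin{lemma}\label{sym}
Let $m$ be a convex combination of $m_p$ and $m_q$. Its only zero in $-1<\re\gamma\le0$ is $\gamma=0$, and this zero is simple. If $\re\gamma$ stays in a compact subset of $(-1,s)$, then $\re m(\gamma)\le-c<0$ for large $|\im\gamma|$, uniformly in $m$.
\end{lemma}

\begin{proof}
Write $m(\gamma)=\int_0^1(\tau^{-\gamma}+\tau^{1+\gamma}-1-\tau)\,d\nu$, where $\nu$ has a positive density. Then
\[
\re m(a+ib)=\int_0^1\big[(\tau^{-a}+\tau^{1+a})\cos(b\log\tau)-1-\tau\big]\,d\nu ,
\]
which is less than $m(a)$ for $b\ne0$. Moreover $m<0$ on $(-1,0)$, $m(0)=0$ and $m'(0)>0$. This proves the first claim. As $|b|\to\infty$, the integral over $(0,1-\eta)$ tends to $-\int_0^{1-\eta}(1+\tau)\,d\nu$, by the Riemann--Lebesgue lemma. The remaining part is at most its value for $b=0$, which is small with $\eta$.
\end{proof}

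\noindent\underline{\textbf{Proof of Theorem \ref{values}}}. By Lemma \ref{sym}, the zeros of $m(\gamma)/\gamma$ cannot accumulate on the imaginary axis as $m$ varies. So $\gamma_*>0$.

Let $q\le3$. There are no zeros in $(0,s)$, so by conjugation it suffices to consider $0<\re\gamma<s$ and $\im\gamma>0$. For $\lambda\ge s$,
\[
h(\lambda):=\frac1{\gamma(\gamma+1)}\int_0^1(\tau^{-\gamma}-1)(1-\tau^{1+\gamma})\tau^{\lambda-1}d\tau=\Big(\frac1\lambda+\frac1{\lambda+1}\Big)Y(\lambda),
\]
where $Y=(\lambda(\lambda+1)-\gamma(\gamma+1))^{-1}$ lies in the open first quadrant. Thus $\im h>0$. Also $-h'$ is a positive combination of $Y$ and $Y^2$, so $\im h$ is strictly decreasing.

For $t\le2$, the weight $\tau^{s-1}(1-\tau^s)^{t-2}(1-\tau)^{-1-st}$ is a series with non-negative coefficients in powers $\tau^{\lambda-1}$, $\lambda\ge s$. For $2<t\le3$ we have $(1-y)^{t-2}=\sum_{j\ge1}c_j(1-y^j)$ with $c_j\ge0$, so the weight is such a series in the differences $\tau^{\lambda-1}-\tau^{\lambda+js-1}$. In both cases $\im[m_t(\gamma)/(\gamma(\gamma+1))]>0$. Hence $\gamma_*=s$.

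Now let $p=q\to\infty$ and $l=\log p$. The substitution $y=p\tau^s$ gives
\[
sp\,m_p(s\zeta)=\int_0^pW_p\big[(p/y)^\zeta-1+\tau^{1+s\zeta}-\tau\big]dy,\qquad W_p=\frac{\Psi^{p-2}}{(1-\tau)^{1+2s}},\quad\Psi=\frac{1-\tau^s}{(1-\tau)^s}.
\]
Since $\Psi\le e^{-c\tau^s}$ and $\Psi\le(1-\tau)^{1-s}$, we have $W_p\le Ce^{-cy/2}$ for large $p$. For $y\le l^2$ we have $W_p=e^{-y}(1+O(p^{-\eta}))$, with some $\eta=\eta(s)>0$. Hence
\begin{equation}\label{asy}
sp\,m_p(s\zeta)=p^\zeta\Gamma(1-\zeta)-1+O(p^{-\eta})\qquad\text{uniformly for }|\re\zeta|\le1/l .
\end{equation}
In the variable $\xi=l\zeta$, this tends locally uniformly to $e^\xi-1$. By Hurwitz's theorem there is a zero with $\xi\to2\pi i$, and the only zero with $\xi$ near $0$ is $0$ itself.

Consider now any zeros $\zeta\ne0$ with $l\re\zeta\to0$. By \eqref{asy}, $|\Gamma(1-\zeta)|\to1$. As $\Gamma$ decays in vertical strips and $|\Gamma(1+ib)|^2=\pi b/\sinh\pi b$, this forces $\zeta\to0$. Take logarithms in \eqref{asy}. With Euler's constant $\gamma_E$ and an integer $j\neq0$,
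\[
(l+\gamma_E)\zeta+\frac{\pi^2}{12}\zeta^2+O(|\zeta|^3)=2\pi ij+O(p^{-\eta}).
\]
Thus $\zeta=2\pi ij(1+o(1))/l$. Taking real parts gives $\re\zeta=\pi^4j^2(1+o(1))/(3l^3)$. The value $j=1$ occurs, and the theorem follows.\qed

\section{The Linearized Problem}\label{s5}

Fix $A\in[0,M]$, with the convention $0^0=1$. Set $\kappa(z)=0$ for $z_N\le-1$, and otherwise
\[
\kappa(z)=g_A'\Big(\frac{D_zU(e_N)}{|z|^s}\Big)\frac{(1+z_N)^s}{|z|^{N+2s}}=\sum_{t=p,q}2(t-1)A^{t-p}\,\frac{(1+z_N)^s|(1+z_N)^s-1|^{t-2}}{|z|^{N+st}} .
\]
The $q$-term is bounded by a multiple of the $p$-term. Therefore
\begin{equation}\label{ker}
\int_{\rho<|z|<2\rho}\kappa\simeq\begin{cases}\rho^{-\sigma},&\rho\le1,\\ \rho^{-s},&\rho\ge1,\end{cases}\qquad\quad|\kappa(z)-\kappa(-z)|\le C|z|\kappa(z)\ \text{ in }B_{1/2}.
\end{equation}
The tangential derivatives of $\kappa$ are bounded by $C\kappa/|z|$. The linearized operator is
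\[
\cA\omega(x)=\PV\int\big(\omega(x+x_Nz)-\omega(x)\big)\kappa(z)\,dz,\qquad x\in H .
\]
It commutes with dilations and tangential translations. For $-1\le\re\gamma<s$,
\begin{equation}\label{eig}
\cA x_N^\gamma=m^A(\gamma)x_N^\gamma,\qquad m^A=c_pm_p+c_qA^{q-p}m_q,
\end{equation}
with constants $c_t=c(N,s,t)>0$. Indeed, by \eqref{ker} the even part of the integrand is integrable, so the principal value may be taken over $|z_N|>\eta$. Integrate in the tangential variables, put $\tau=1+z_N$, and replace $\tau$ by $1/\tau$ where $\tau>1$. This produces \eqref{m}, and the mismatch of the two cut-offs costs $O(\eta^{2-\sigma})$. Since $m^A(-1)=0$ and $\kappa$ is even in the tangential variables,
\begin{equation}\label{drift}
\cA(1/x_N)=0,\qquad\PV\int\frac z{1+z_N}\,\kappa(z)\,dz=0 .
\end{equation}

In this section, solutions are $O((1+|x|)^\alpha)$ with $\alpha<s$, and $F$ is continuous in $H$. Let $\omega$ be upper semicontinuous and $\bar\omega\le\omega$ a.e. We call the pair $(\omega,\bar\omega)$ a \emph{subsolution} for $F$ if
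\[
\liminf_{T\to0}\int_{|z|>T}\big(\bar\omega(x+x_Nz)-\omega(x)\big)\kappa\,dz\ge-F(x)
\]
at each point where a $C^2$ function $\chi$ touches $\omega$ from above. Equivalently, whenever $T\le\frac12$ and $\chi\ge\omega$ on $B_{Tx_N}(x)$ with equality at $x$,
\begin{equation}\label{sub}
\PV\int_{|z|<T}D_{x_Nz}\chi(x)\,\kappa\,dz+\int_{|z|>T}\big(\bar\omega(x+x_Nz)-\omega(x)\big)\kappa\,dz\ge-F(x).
\end{equation}
The first integral is $O(T^{2-\sigma})$. Supersolutions are defined symmetrically. A continuous $\omega$ \emph{solves} $-\cA\omega=F$ if $(\omega,\omega)$ is both. By \eqref{sub}, solutions are stable under locally uniform limits with a common growth bound.

\begin{lemma}\label{diff}
Let $(\omega_1,\bar\omega_1)$ be a subsolution for $F_1$, and $(\omega_2,\bar\omega_2)$ a supersolution for $F_2$. Then $(\omega_1-\omega_2,\bar\omega_1-\bar\omega_2)$ is a subsolution for $F_1-F_2$. If $\bar\omega_1=\bar\omega_2$ and $F_1=F_2$, then $\omega_1\le\omega_2$.
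\end{lemma}

\begin{proof}
Let $\omega_1-\omega_2-\chi$ have a strict maximum at the centre $x_0$ of a closed ball in $H$. Maximize $\omega_1(x)-\omega_2(y)-\chi(x)-j|x-y|^2$ over that ball. As $j\to\infty$, the maximum points satisfy $x,y\to x_0$, $j|x-y|^2\to0$ and $\omega_1(x)-\omega_2(y)\to(\omega_1-\omega_2)(x_0)$. With $h=x-y$ and $|z|\le T$ small,
\[
D_{x_Nz}\omega_1(x)-D_{y_Nz}\omega_2(y)\le D_{x_Nz}\chi(x)+j\big(|h+h_Nz|^2-|h|^2\big).
\]
The last term has $C^2$ norm $O(j|h|^2)$. Subtract the defining inequalities at $x$ and $y$, and use this bound for $|z|<T$. The maps $x\mapsto\int_{|z|>T}\bar\omega_i(x+x_Nz)\kappa\,dz$ are continuous, so \eqref{sub} follows in the limit.

In the last situation $(\omega_1-\omega_2,0)$ is a subsolution for $0$. Thus $\omega_1-\omega_2\le0$ at every contact point. Apply this at a maximum point of $\omega_1-\omega_2-j|\cdot-x_0|^2$ near any given $x_0$.
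\end{proof}

In particular, linear combinations of solutions are solutions.

\begin{lemma}\label{lin}
Let $v_k=(1+\e_k\omega_k)V_{r_k}$ be $(\e_k,r_k)$-flat, with $\e_k\to0$. Let $A_k\to A$, and suppose that $\e_k^{-1}L_{g_{A_k}}v_k\to x_N^{-s}F$ locally uniformly in $H$. Then a subsequence of $\omega_k$ converges, locally uniformly in $H$, to a solution of $-\cA\omega=F$.
\end{lemma}

\begin{proof}
Pass to a subsequence with a local weak$^*$ limit $\bar\omega$. Let $\omega^*$ and $\omega_*$ be its upper and lower half-relaxed limits. By Lemma \ref{diff} and symmetry, it suffices to show that $(\omega^*,\bar\omega)$ is a subsolution for $F$.

Let $\chi$ touch $\omega^*$ strictly from above at $x$. Along a subsequence, $\chi+c_k$ touches $\omega_k$ from above at $x_k\to x$, on a fixed ball, with $c_k\to0$. Put $\ell_k=(1+\e_k(\chi+c_k))^{1/s}\varrho_{r_k}$, so that $\ell_k^s$ touches $v_k$ from above. Let $\ell_k^0$ be the tangent plane of $\ell_k$ at $x_k$. Since $r_k=o(\e_k)$, we have $|\nabla^2\ell_k|\le C\e_k$ near $x$, and
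\[
\e_k^{-1}\big(\ell_k^0(y)-y_N\big)\longrightarrow s^{-1}\big(\omega^*(x)y_N+x_N\nabla\chi(x)\cdot(y-x)\big).
\]
Lemmas \ref{visc} and \ref{half}, together with \eqref{ann}, give for small $T$
\begin{equation}\label{Qk}
\int_{|y-x_k|>Tx_N}Q_k(y)\,dy\ge-x_N^{-s}F(x)-CT^{2-\sigma}-o(1).
\end{equation}
Here, with $a_k=v_k(x_k)$ and $\sg_k$ associated with $g_{A_k}$,
\[
\e_kQ_k(y)=\sg_k(v_k(y)-a_k,y-x_k)-\sg_k\big((\ell_k^0)_+^s(y)-a_k,y-x_k\big).
\]
By Lemmas \ref{tail} and \ref{mono}, $\int_{|y|>R}|Q_k|\le CR^{\alpha-s}+o(1)$ for large $R$. On bounded sets away from $x$,
\[
|Q_k(y)|\le\frac C{\e_k}\int_{y_N-C\e_k}^{y_N+C\e_k}\Phi_k',\qquad\Phi_k(\tau)=J(\tau_+^s-a_k).
\]
The functions $\Phi_k'$ are bounded in $L^{1+\eta}_{\rm loc}$ for some $\eta>0$. So the $Q_k$ are uniformly integrable there. If $y_N<0$, then $Q_k(y)=0$ for large $k$. For a.e.\ $y=x+x_Nz\in H$,
\[
Q_k(y)=x_N^{-N-s}\kappa(z)\Big[\omega_k(y)-\omega^*(x)-\frac{x_N\nabla\chi(x)\cdot z}{1+z_N}\Big]+o(1).
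\]
Let $k\to\infty$ in \eqref{Qk}, and then let $T\to0$. The gradient term disappears by \eqref{drift}.
\end{proof}

\begin{proposition}\label{oneD}
A solution of $\cA\omega=0$ with $|\omega|\le(1+|x|)^\alpha$, $\alpha<s$, depends only on $x_N$.
\end{proposition}

\begin{proof}
Let $W=(1+|x|^2)^{\beta/2}$ with $\alpha<\beta<s$. Let $\delta$ be small, let $h$ be tangential with $|h|\le\delta/2$, and let $\eta>0$. Suppose that $S=\sup_H(D_h\omega-\eta/x_N)/W$ is positive. Then it is attained at some $x\in H$. Put $T=\delta(1+|x|)/x_N\ge\delta$. Let $\zeta$ be a radial cut-off function between $B_T$ and $B_{2T}$, and let $k=\int(1-\zeta)\kappa$. By \eqref{ker}, $k\ge c\min\{1,T^{-s}\}$. Since $D_h\omega$ is a solution, \eqref{drift} gives
\[
SW(x)k\le S\,\PV\int\zeta\kappa\,D_{x_Nz}W(x)\,dz+\int(1-\zeta)\kappa\,D_h\omega(x+x_Nz)\,dz .
\]
By \eqref{ker}, the principal value is at most
\[
CW(x)\frac\delta T\int_{B_{2T}}\min\{|z|,|z|^2\}\kappa\,dz\le C\max\{\delta,\delta^{2-\sigma}\}W(x)k .
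\]
Fix $\delta$ so that this is at most $W(x)k/2$. In the last integral we move the difference onto $(1-\zeta)\kappa$. As $|h|/x_N\le T/2$, that integral is at most
\[
\frac{C|h|}{Tx_N}\int_{|z|>T/2}W(x+x_Nz)\kappa\,dz\le C|h|W(x)k .
\]
Thus $S\le C|h|$. Letting $\eta\to0$, we get $|D_h\omega|\le C|h|W$. Apply this to $R^{-\alpha}\omega(R\,\cdot)$ and let $R\to\infty$.
\end{proof}

We write $\widehat\omega(\gamma)=\int_0^\infty\omega(\tau)\tau^{-\gamma-1}d\tau$.

\begin{lemma}\label{mellin}
Let $\omega=\omega(x_N)$ solve $-\cA\omega=F(x_N)$, and let $0<\alpha<s$.
\begin{itemize}
\item[(i)] If $F=0$, $|\omega(\tau)|\le C(1+\tau)^\alpha$ and $\alpha<\gamma_*$, then $\omega$ is constant.
\item[(ii)] If $F=0$, $|\omega(\tau)|\le C\tau^\alpha$ and $m^A\ne0$ on $\re\gamma=\alpha$, then $\omega=0$.
\item[(iii)] If $F\in C_c^\infty(0,\infty)$ and $|\omega(\tau)|\le C\min\{1,\tau^\alpha\}$, then $\widehat F$ vanishes at each zero of $m^A$ in $0<\re\gamma<\alpha$.
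\end{itemize}
\end{lemma}

\begin{proof}
Mollification in the variable $\log\tau$ preserves the equation, by linearity and stability. So we may assume that $\omega$ is smooth and that all $(\tau\partial_\tau)^j\omega$ obey the stated bound. By \eqref{eig} and Fubini's theorem, $\widehat{\cA\phi}=m^A\widehat\phi$ on a line $\re\gamma=c\in(-1,s)$ whenever all $\tau^{-c-1}(\tau\partial_\tau)^j\phi$ are integrable. This proves (iii).

For the other parts, split $\omega=\omega_0+\omega_\infty$ smoothly, with supports in $(0,2]$ and $[1,\infty)$. Put $G=\cA\omega_0=-\cA\omega_\infty$. For small $\eta>0$ let $c_2=\alpha+\eta$, and let $c_1=-\eta$ in (i) and $c_1=\alpha-\eta$ in (ii). Then $\widehat G$ is holomorphic and rapidly decreasing in the strip $c_1\le\re\gamma\le c_2$. The quotient $\widehat G/m^A$ equals $\widehat\omega_0$ on the left edge and $-\widehat\omega_\infty$ on the right edge. By Mellin inversion and Lemma \ref{sym}, $-\omega(\tau)$ is the sum of the residues of $\tau^\gamma\widehat G/m^A$ in the strip. In (i) there is at most a simple pole at $0$. In (ii) there is no pole.
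\end{proof}

\section{Optimal Regularity For Bounded Non-negative Data}\label{s6}

We begin with a lemma on the nonlinear equation in the half-space.

\begin{lemma}\label{hopf}
Let $v=\mathsf wU$ be a continuous solution of $Lv=0$ in $H$, with $\mu=\inf_H\mathsf w>-\infty$. Assume that $\mu\ne0$ or $sp'<1$. Then $\mathsf w(R\,\cdot)\to\mu$ locally in measure as $R\to\infty$. Consequently, a bounded $\mathsf w$ is constant if $\mu>0$ or $sp'<1$.
\end{lemma}

\begin{proof}
Otherwise there are $\eta>0$, a compact set $K\subset H$ and $R_j\to\infty$ such that $\mathsf w(R_j\cdot)>\mu+\eta$ on a subset of $K$ of measure $\eta$. Take $\zeta$ as in Lemma \ref{layer}, and let $u_1=(\mu+a\zeta)U$ and $u_2=\mathsf w(R_j\cdot)U$. For small $a>0$, Lemma \ref{bar} allows $E=C(a+a^{p-1})$, while $\cG\ge c$ with $c$ independent of $a$ and $j$. So $\mathsf w\ge\mu+a$ on $B_{R_j}\cap H$ for all $j$, which is absurd. For the last claim, apply this also to $-v$.
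\end{proof}

\begin{lemma}[Oscillation Lemma]\label{oscl}
In case (a) of Theorem \ref{main}, $\osc_{\Omega\cap B_r(\bar x)}w\le Cr^\alpha$ for all $\bar x\in\partial\Omega$ and $r>0$.
\end{lemma}

\begin{proof}
Suppose that no constant works, along a sequence of solutions $u_k=w_k\varrho^s$ with common bounds on the data. By Lemma \ref{apriori} we may use the same $M$ for all $k$. We nearly maximize $r^{-\alpha}\osc_{\Omega\cap B_r(\bar x)}w_k$ over $\bar x$ and over $r$ above a sufficiently small threshold. This gives $\bar x_k$ and $r_k\to0$ such that $E_k=\osc_{\Omega\cap B_{r_k}(\bar x_k)}w_k$ satisfies
\[
r_k^\alpha=o(E_k),\qquad\osc_{\Omega\cap B_{Rr_k}(\bar x_k)}w_k\le2R^\alpha E_k\quad(R\ge1).
\]
Let $A_k=\sup_{\Omega\cap B_{r_k}(\bar x_k)}w_k$ and $\e_k=E_k/A_k\le2$. Let $v_k=(1+\e_k\omega_k)V_{r_k}$ be the rescaling \eqref{scale}. It is $(\e_k,r_k)$-flat, and $\omega_k$ has oscillation $1$ on $B_1\cap\{\varrho_{r_k}>0\}$. Since $A_k\simeq1$,
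\begin{equation}\label{rhs}
|L_{g_{A_k}}v_k|\le Cr_k^sA_k^{1-p}\le C(r_k^\alpha/A_k)^{s/\alpha}=o(\e_k).
\end{equation}
We may assume that $A_k\to A$ and that $\e_k$ converges. By Lemma \ref{layer}, we reach a contradiction once a subsequence of $\omega_k$ tends to a constant locally uniformly in $H$.

If $\e_k\to0$, this follows from Lemma \ref{lin}, Proposition \ref{oneD} and Lemma \ref{mellin}(i).

Otherwise, note that the $v_k$ are bounded in $C^s_{\rm loc}(\R^N)$. Testing with $v_k\zeta^p$, for cut-off functions $\zeta$, bounds them in $W^{s,p}_{\rm loc}(\R^N)$. By dominated convergence, a subsequence tends locally uniformly to a solution $\mathsf wU$ of $L_{g_A}v=0$ in $H$, with $\mathsf w\simeq1$. By Lemma \ref{hopf}, $\mathsf w$ is constant.
\end{proof}

\noindent\underline{\textbf{Proof of Theorem \ref{main} for (a)}}. By Lemma \ref{oscl}, $w$ extends to $\partial\Omega$, and $|w(x)-w(\bar x)|\le C|x-\bar x|^\alpha$ for $\bar x\in\partial\Omega$. Since $u\in C^s$, it remains to prove that
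\begin{equation}\label{whit}
[w]_{C^\alpha(B_{r/8}(x_0))}\le C\qquad\text{when }r=d(x_0)\text{ is small}.
\end{equation}
Let $\bar x$ be the boundary point nearest to $x_0$, and let $A=w(\bar x)$ and $\e=r^\alpha/A$. The rescaling $v$ in \eqref{scale} is $(\e,r)$-flat. As in \eqref{rhs}, $|L_{g_A}v|\le C\e^{s/\alpha}$. Since $\e$ is small, Proposition \ref{int}(ii) gives $[v-U]_{C^\alpha(B_{1/8}(e_N))}\le C\e$. On this ball $|v-U|\le C\e$ and $\|V_r-U\|_{C^1}\le Cr\le C\e$. Hence $[v/V_r]_{C^\alpha(B_{1/8}(e_N))}\le C\e$, which is \eqref{whit}.\qed

\section{Optimal Regularity For Bounded Sign Changing Data}\label{s7}

In this section $sp'<1$ and $\alpha<\min\{s,s/(p-1)\}$. Now $w$ may vanish on $\partial\Omega$, so we need a nonlinear Liouville theorem that allows growth.

\begin{proposition}\label{liou}
Let $v$ be a continuous solution of $Lv=0$ in $H$ with $|v|\le(1+|x|)^\alpha U$. Then $v$ is a multiple of $U$.
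\end{proposition}

\begin{proof}
Proposition \ref{int}(i), applied at the scale $x_N$, gives
\begin{equation}\label{wh}
|D_zv(x)|\le C(1+|x|)^\alpha x_N^{s-sp'}|z|^{sp'}\qquad\text{for }|z|<x_N/8 .
\end{equation}
In particular $v\in C^s_{\rm loc}(\R^N)$, with universal bounds.

\emph{Step 1: $v$ depends only on $x_N$.} Let $\theta=\min\{2s,sp'\}<1$ and $s+\alpha<\beta<\theta$. For $x_0\in B_1$ and a large even integer $j$, put $\psi(x)=|x-x_0|^j(1+|x-x_0|^2)^{(\beta-j)/2}$. For $K\ge1$, suppose that
\[
\Xi=\sup\{D_hv(x)-K|h|^\theta-\psi(x):\ x\in\R^N,\ h\text{ tangential}\}>0 .
\]
The expression is positive only when $|x|+|h|\le C$. So the supremum is attained, with some $h\ne0$ which we fix. Let $u_1=v(\cdot+h)$ and $u_2=v+\psi+K|h|^\theta+\Xi/2$. The set $\{P<0\}$ is non-empty and relatively compact in $H$. On it, $|x|\le C$ and $\psi\le D_hv\le Cx_N^s$. Hence $|\nabla\psi|\le Cx_N^{s(1-1/j)}$ there.

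We claim that $|Lu_2-Lv|\le C$ on this set. Since $\beta<sp'<1$, the integral of $|D_z\psi|^{p-1}|z|^{-N-sp}$ is bounded. If $p>2$ we must also integrate $|D_zv|^{p-2}|D_z\psi||z|^{-N-sp}$. The part $|z|>1$ is bounded because $\beta<sp'$. For $|z|<1$ use $|D_z\psi|\le|\nabla\psi(x)||z|+C|z|^2$, the $C^s$ bound and \eqref{wh}. This gives
\[
C+C|\nabla\psi(x)|\,(1+x_N^{1-2s})(1+|\log x_N|),
\]
which is bounded if $j$ is large. So we may take $E=C$.

On the other hand, the definition of $\Xi$ applied to $2h$ gives $P(y)+P(y+h)\ge(2-2^\theta)K|h|^\theta$ for all $y$. So $P\ge cK|h|^\theta$ on a fixed fraction of $B_{2|h|}(x+3h)$. If $p\ge2$, then $\theta=sp'$ and $\cG\ge cK^{p-1}$. If $p<2$, then $\theta=2s$ and $|D_zu_1|+K|h|^\theta\le C|h|^s$ for $|z|\le5|h|$, so $\cG\ge cK$. For a universal large $K$ this contradicts Lemma \ref{gain}.

Thus $|D_hv|\le K|h|^\theta$ in $B_1$. Apply this to $R^{-s-\alpha}v(R\,\cdot)$ and let $R\to\infty$.

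\emph{Step 2: one dimension.} Integrating out the tangential variables produces another admissible $g$, so we may take $N=1$. For $h>0$ we claim that
\begin{equation}\label{mp}
\min_{[0,h]}v\le D_hv\le\max_{[0,h]}v\qquad\text{on }\R .
\end{equation}
This is clear on $(-\infty,0]$, and $D_hv\to0$ at $+\infty$ by \eqref{wh}. So Lemma \ref{gain} applies with $P=\max_{[0,h]}v+\eta-D_hv$ and $E=0$, for each $\eta>0$. The lower bound is symmetric.

Suppose that $v$ takes both signs. Choose $h_\pm>0$ with $v(h_+)=\max_{[0,h_+]}v>0$ and $v(h_-)=\min_{[0,h_-]}v<0$. By \eqref{mp},
\[
u_1:=v(h_++\cdot)-v(h_+)\ \le\ v\ \le\ v(h_-+\cdot)-v(h_-)=:u_2 .
\]
Both $u_i$ vanish at $0$ and solve the equation near $0$. Near $-\infty$, $u_2-u_1$ is a positive constant. Let $\zeta\ge0$ be a bump function with small support and $\zeta(0)>0$. By \eqref{wh} and $sp'<1$, $L(u_2-a\zeta)\to0$ uniformly near $0$ as $a\to0$, while $\cG\ge c$. So Lemma \ref{gain} gives $u_1\le u_2-a\zeta$ for small $a>0$, which is false at $0$.

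We may therefore assume that $v\ge0$. Then $v$ is non-decreasing, by \eqref{mp}. By Lemma \ref{hopf}, $(v/U)(R\,\cdot)$ converges in measure to a finite constant. Together with monotonicity, this shows that $v/U$ is bounded. So it is constant, by Lemma \ref{hopf} again.
\end{proof}

\noindent\underline{\textbf{Proof of Theorem \ref{main} for (b)}}. We first repeat the proof of Lemma \ref{oscl}. Changing the sign of $u_k$ if necessary, we may assume that $A_k$ is the supremum of $|w_k|$ on $\Omega\cap B_{r_k}(\bar x_k)$. Then $\e_k\le2$, and $v_k$ is flat with (F2). Estimate \eqref{rhs} still holds, because $A_k\le M$ and $p-1<s/\alpha$. The case $\e_k\to0$ is unchanged. In the other case, the $C^s_{\rm loc}$ bound for $v_k$ follows from $|v_k|\le C(1+|x|)^\alpha V_{r_k}$ and Proposition \ref{int}(i), as in \eqref{wh}. The tails pass to the limit because $s+\alpha<sp'$. Proposition \ref{liou} then replaces Lemma \ref{hopf}.

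It remains to prove \eqref{whit}. We may assume that $A=w(\bar x)\ge0$. If $r^\alpha/A$ is small enough, the argument for (a) applies, since $s/(p-1)<\beta_*$. Otherwise $A\le Cr^\alpha$. Then $v=r^{-s-\alpha}u(\bar x+rO\,\cdot)$ satisfies $|v|\le C(1+|y|)^{s+\alpha}$ and $|Lv|\le Cr^{s-\alpha(p-1)}\le C$. So Proposition \ref{int}(i) gives \eqref{whit}.\qed

\section{Sharpness Of The Exponents}\label{s8}

Theorem \ref{sharp} follows from four constructions in $\Omega=B_1$. Note that $b/d^s$ is positive and Lipschitz on $\overline{B_1}$.

\subsection*{The threshold $s$} Given $\alpha>s$, let $s<\nu<\alpha$ and $\Theta(\tau)=\tau-\frac14\tau_+^{1+\nu}$. By Lemma \ref{ball}, $c\le\cL b_\Theta\le C$. But $b_\Theta/b=(1-\frac14\ell_B^\nu)^s$ is not in $C^\alpha$.

\subsection*{The threshold $s/(p-1)$} Let $sp'<1$ and $\alpha>s/(p-1)$. Choose $sp'<\nu<\min\{1,s+\alpha\}$ and $u=(\ell_B)_+^\nu$. Since $\nu(t-1)>st$ for $t=p,q$, the function $\cL u$ is bounded. But $u/d^s\simeq d^{\,\nu-s}$.

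\subsection*{The threshold $\beta_*$} We may assume that $\beta_*<s$. Then $p>2$ and $\sigma<s$. Let $R_j=4^{-j}$ and $x_j=(1-R_j)e_1$, and define
\[
(a_j,r_j)=\big(R_j^{\frac s{1-\sigma}},R_j^{\frac s{1-\sigma}}\big)\ \text{ if }\sigma\ge0,\qquad(a_j,r_j)=\big(R_j^s,R_j^{\frac{p-2}p}\big)\ \text{ if }\sigma<0 .
\]
In both cases
\[
a_j=(R_jr_j)^{\beta_*},\qquad a_j^{p-1}r_j^{-sp}=R_j^s,\qquad a_j(1+r_j^{-\sigma})\le2R_j^s .
\]
Let $\zeta\in C_c^\infty(B_{1/4})$ with $\zeta(0)=1$, and let $\eta>0$ be small. Put
\[
\phi_j=\eta j^{-3}R_j^sa_j\,\zeta\Big(\frac{\cdot-x_j}{R_jr_j}\Big),\qquad\phi=\sum_{j\ge1}\phi_j,\qquad u=b+\phi .
\]
Then $[\phi]_{C^{sp'}}\le C\eta$, and $\int|D_z\phi|^{p-1}|z|^{-N-sp}dz\le C\eta^{p-1}$ by Minkowski's inequality. Where $D_z\phi_j\ne0$ we have $|D_zb|\le C\min\{R_j^{s-1}|z|,|z|^s\}$. Hence
\[
\int\frac{|D_zb|^{p-2}|D_z\phi_j|}{|z|^{N+sp}}\,dz\le C\eta j^{-3}R_j^{-s}a_j(1+r_j^{-\sigma})(1+|\log r_j|)\le C\eta j^{-2}.
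\]
Since $u$ and $b$ are bounded in $C^s$, these bounds also control the $q$-terms. Thus $|\cL u-\cL b|\le C\eta$, and $c\le\cL u\le C$ for small $\eta$. On the other hand, $\phi/d^s$ oscillates by at least $c\eta j^{-3}(R_jr_j)^{\beta_*}$ on a ball of radius $R_jr_j/4$. So $u/d^s\notin C^\alpha$ for $\alpha>\beta_*$.

\subsection*{The threshold $\gamma_*$, with smooth data} Let $\gamma_*<s$. Suppose, for contradiction, that for some $\alpha>\gamma_*$ every positive radial $f\in C^\infty(\overline{B_1})$ gives $u/d^s\in C^\alpha$. We may assume that $\alpha<s$. By \eqref{eig} and Hurwitz's theorem, there are $A>0$ and a zero $\gamma_0$ of $m^A$ with $0<\re\gamma_0<\alpha$. After decreasing $\alpha$ slightly, $m^A$ has no zeros on $\re\gamma=\alpha$. Fix $F\in C_c^\infty(\frac12,2)$ with $F\ge0$, $\widehat F(\gamma_0)\ne0$ and $\|F\|_\infty$ small.

Let $u_0=An^{-s}b$. Then $u_0/d^s=A+O(d)$, and $f_0=\cL u_0$ takes values in some interval $[c,C]$ with $c>0$. For small $\e,r>0$, let $u$ solve \eqref{P} with
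\[
f=\tilde f_0+\e\,d^{-s}F(d/r).
\]
Here $\tilde f_0$ is smooth and radial, takes values in $[c,C]$, and satisfies $\|\tilde f_0-f_0\|_{L^1}\le r$. By uniqueness, $u$ is radial. We claim that
\begin{equation}\label{trap}
(1-\e)u_0\le u\le(1+2\e)u_0\qquad\text{if $r$ is small in terms of $\e$}.
\end{equation}

Let $\vartheta(\tau)=\tau$ for $\tau\le0$ and $\vartheta(\tau)=1-e^{-\tau}$ for $\tau\ge0$. Put $\Theta(\tau)=(1+\e)\tau+\e r\vartheta(\tau/r)$ and $u_2=An^{-s}b_\Theta$. Then $(1+\e)^su_0\le u_2\le(1+2\e)u_0$. If $r/2\le d(x)\le2r$, then in \eqref{conc} we have $\ell_0-\ell\ge c\e r$ on a ball of radius $r$, at distance $\simeq r$ from $x$, on which $d\ge3r$. As $F$ is small, it follows that $\cL u_2\ge c+\e d^{-s}F(d/r)$.

By comparison, $cu_0\le u\le Cu_2$. So Lemma \ref{apriori} bounds $[u]_{C^s}$ independently of $\e$ and $r$. As $r\to0$ we have $f\to f_0$ in $L^1$, and hence $\langle\cL u-\cL u_0,u-u_0\rangle\to0$. Thus $u\to u_0$ uniformly. Given $\delta$, for small $r$ the function $P=u_2-u$ is therefore at least $c\e d^s$ on $\{d\ge\delta\}$. This gives $\cG\ge c_\e\delta^{-s}$ on $\{P<0\}$, while $E=C$. For small $\delta$, Lemma \ref{gain} yields $u\le u_2$. The same argument applies to $P=u-(1-\e)u_0$, and \eqref{trap} follows.

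Choose $\e_k\to0$ and $r_k\to0$ such that \eqref{trap} holds and $T_k=\e_kr_k^{-\alpha}\to\infty$. Let $w_k=u_k/\varrho^s$, and let $A_k$ be its boundary value. Then $A_k\to A$ and $|w_k-A_k|\le C(\e_k+d)$. By assumption, $S_k=\sup|w_k-A_k|/d^\alpha$ is finite. Along a subsequence, one of two cases occurs.

Suppose that $S_k\le CT_k$. The rescaling \eqref{scale} with parameters $A_k,r_k$ is $(\e_k,r_k)$-flat. Lemma \ref{lin} gives a solution $\omega(x_N)$ of $-\cA\omega=A^{1-p}F$ with $|\omega|\le C\min\{1,x_N^\alpha\}$. By Lemma \ref{mellin}(iii), $\widehat F(\gamma_0)=0$, a contradiction.

Suppose that $S_k/T_k\to\infty$. Choose $\rho_k$ such that $|w_k-A_k|\ge\frac12S_k\rho_k^\alpha$ where $d=\rho_k$, and put $\tilde\e_k=S_k\rho_k^\alpha$. Then $\tilde\e_k\le C(\e_k+\rho_k)$ and $\rho_k^\alpha=o(\tilde\e_k)$. Hence $\tilde\e_k\le C\e_k$ and $\rho_k/r_k\to0$. The rescaling with parameters $A_k,\rho_k$ is $(\tilde\e_k,\rho_k)$-flat, and the support of the term containing $F$ leaves every bounded set. Lemma \ref{lin} gives a solution $\omega(x_N)$ of $\cA\omega=0$ with $|\omega|\le Cx_N^\alpha$ and $\omega(1)\ne0$. This contradicts Lemma \ref{mellin}(ii), and Theorem \ref{sharp} is proved.\qed

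\appendix
\section{}\label{app}

We prove the interior estimates used above. For the fractional $p$-Laplacian, part (i) is contained in \cite{BT}. The point of part (ii) is that the bound is linear in $\e$.

\begin{proposition}\label{int}
Let $v$ be continuous and $Lv=f$ in $B=B_{1/2}(e_N)$. Write $B'=B_{1/8}(e_N)$.
\begin{itemize}
\item[(i)] If $\beta<sp'<1$, $|v|\le(1+|y|)^\beta$ and $|f|\le1$, then $[v]_{C^{sp'}(B')}\le C$.
\item[(ii)] Let $0<\alpha<s$ and $\alpha\le\beta_*$. If $v$ is $(\e,r)$-flat, $|f|\le C_0\e^{s/\alpha}$ and $\e$ is small enough, then $[v-U]_{C^\alpha(B')}\le C\e$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\iota=0$, $\e=1$, $\theta=sp'$ in case (i), and $\iota=1$, $\theta=\alpha$ in case (ii). Then $|v-\iota U|\le C\e$ in $B$. Let $\varsigma=\min\{1,p-1\}$. Below $K$ is a large number, and constants do not depend on it.

\emph{Step 1: the contact points.} Let $\mu$ be the infimum of those tangent lines of $\rho\mapsto K\e\rho^\theta$ whose slopes lie outside $(s/4,4)$. This gap will keep the gradients of our test functions away from zero. The function $\mu$ is concave and $\mu(\rho)\simeq K\e\rho^\theta$. At each $\rho$ the infimum is attained by a line whose slope is $\simeq\mu(\rho)/\rho$ and whose value at $0$ is $\simeq\mu(\rho)$. In particular $\mu(2\rho)\le(2-c)\mu(\rho)$.

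Let $Z(x,y)=v(x)-(x_N/y_N)^sv(y)$. It is unchanged when $v$ is replaced by $v-\iota U$, so $|Z|\le C\e$. Fix $x_0\in B'$ and a large even integer $j$. It suffices to show that
\[
Z(x,y)-\mu(|x-y|)-C_1\e|x-x_0|^j\le0\qquad\text{on }\overline B\times\overline B .
\]
Suppose that the maximum is positive and is attained at $(x,y)$. For a suitable $C_1$ we have $|x-x_0|\le\frac1{16}$. Put $h=x-y\ne0$ and $\lambda=y_N/x_N$. Then $\mu(|h|)\le C\e$, so $|h|\le CK^{-1/\theta}$. Let $k$ be the slope of a line attaining $\mu(|h|)$. Then $k\simeq\mu(|h|)/|h|\ge cK\e$.

Set $X(z)=D_zv(x)$ and $Y(z)=\lambda^{-s}D_{\lambda z}v(y)$. Note that $\lambda^{-s}D_{\lambda z}U(y)=D_zU(x)$. Moving one point at a time, we find for $|z|\le\frac18$
\begin{align*}
X&\le\phi_+:=\iota D_zU(x)+\mu(|h+z|)-\mu(|h|)+e_+(z),\\
Y&\ge\phi_-:=\iota D_zU(x)+(1+z_N/x_N)^s\big(\mu(|h|)-\mu(|h-\lambda z|)\big)+e_-(z),
\end{align*}
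where $e_\pm(0)=0$ and $\|e_\pm\|_{C^2}\le C\e$. In particular $|\phi_\pm-\iota D_zU(x)|\le C\mu(|z|)$. Let $2|h|\le\tau\le\frac1{16}$. Moving both points, to $x+z$ and $y+\lambda z$, keeps the ratio of their heights fixed. This gives
\begin{equation}\label{sync}
X-Y\le C\bar\e|z|\quad(|z|\le2\tau),\qquad\bar\e:=\mu(|h|)+\e(|x-x_0|+\tau)^{j-1}\le C\e .
\end{equation}

On $B_{|h|/4}$ we replace $\mu$ in $\phi_\pm$ by the line of slope $k$. The inequalities for $X$ and $Y$ persist, and on this ball
\[
\nabla\phi_\pm(0)=\iota\nabla U(x)+kh/|h|+O(\e),\qquad|\nabla^2(\phi_\pm-\iota D_zU(x))|\le Ck/|h| .
\]
Since $2s/3\le|\nabla U|\le2$ in $B$, we have $|\nabla\phi_\pm(0)|\simeq\iota+k$. By Lemma \ref{visc}, the function $I(z)=\sg(X,z)-\sg(Y,z)$ satisfies
\begin{equation}\label{eqI}
\liminf_{\rho\to0}\int_{|z|>\rho}I\ge-C\|f\|_\infty .
\end{equation}
Define
\[
G(\rho)=(\iota\rho+\mu(\rho))^{p-2}\mu(\rho)\rho^{-sp},\qquad G=G(|h|)\simeq(\iota+k)^{p-2}k|h|^{1-\sigma}.
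\]

\emph{Step 2: the negative term.} On $B_{\eta|h|}(h)$, with $\eta$ small and $K$ large, the inequality $\mu(2|h|)\le(2-c)\mu(|h|)$ gives $\phi_+-\phi_-\le-c\mu(|h|)$. Thus $|\phi_+|+|\phi_-|\simeq\iota|z_N|+\mu(|h|)$ there. By \eqref{J}, this ball contributes at most $-cG$ to the integral in \eqref{eqI}.

\emph{Step 3: intermediate scales.} Let $0<\delta\le\frac14$ and $\delta|h|\le\rho\le2\tau$. Where $X>Y$, both lie in $[\phi_-,\phi_+]$. So \eqref{sync} gives
\[
\int_{\rho/2<|z|<\rho}I_+\le C\iota\bar\e\rho^{1-\sigma}+C\mathcal R(\rho),\qquad
\mathcal R(\rho)=\begin{cases}\e\rho\,\mu(\rho)^{p-2}\rho^{-sp},&p\ge2,\\[2pt]
(\e\rho)^{p-1}\rho^{-sp}\dfrac{\mu(\rho)}{\iota\rho+\mu(\rho)},&p<2.\end{cases}
\]
For $p<2$ we used $J(X)-J(Y)\le C(X-Y)^{p-1}$ where $\iota|z_N|\le C\mu(\rho)$, and $|X|\simeq|z_N|$ elsewhere.

Note that $\e\rho\le K^{-1}\rho^{1-\theta}\mu(\rho)$. If $p\ge2$, then $\theta\le sp'$ gives $\mathcal R(\rho)\le C_\delta K^{-1}\rho^{1-\theta}G$. If $p<2$, then $\sigma>s$, and $G(\rho)$ is non-increasing up to constants. Where $\mu(\rho)\ge\iota\rho$ we have $\mathcal R\le C(K^{-1}\rho^{1-\theta})^{p-1}G(\rho)$. Elsewhere $\mathcal R\le C\e^{p-1}G(\rho)$, and $G(\rho)\simeq K\e\rho^{\theta-\sigma}$ decays geometrically. In all cases
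\begin{equation}\label{R}
\sum_\rho\mathcal R(\rho)\le C_\delta(K^{-\varsigma}+\iota\e^\varsigma)G .
\end{equation}

\emph{Step 4: conclusion when $\iota=0$ or $\theta<\sigma$.} Take $\tau=\frac1{16}$. Here $G(\rho)$ is non-increasing up to constants, and $\iota\e\rho^{1-\sigma}\le C(\e\rho/\mu(\rho))^\varsigma G(\rho)$. Therefore
\begin{equation}\label{abs}
G\ge cG(1)\ge cK^\varsigma\e,\qquad\sum_{\delta|h|\le\rho\le1}\iota\e\rho^{1-\sigma}\le C_\delta K^{-\varsigma}G .
\end{equation}
The region $|z|>\tau$ contributes at most $C\e$. In case (i) this follows from the growth bound. In case (ii) we compare $X$ and $Y$ with $D_zU(x)$, using Lemma \ref{tail} and the bound $|v-U|\le C\e$ at $x$ and $y$.

On $B_{\delta|h|}$ we have $I\le\sg(\phi_+,z)-\sg(\phi_-,z)$. If $k\ge4$, then \eqref{pv} bounds the contribution by $C\delta^{2-\sigma}G$. Otherwise $k\le s/4$ and $\iota=1$. Let $\ell_\pm$ be the tangent plane of $(x_N^s+\phi_\pm)^{1/s}$ at $0$. The error of this approximation is at most $Ck|z|^2/|h|$. So by \eqref{ann}, replacing $\phi_\pm$ by $\ell_\pm^s-x_N^s$ costs at most $C\delta^{2-\sigma}G$. By Lemma \ref{half}, the two new integrals over $B_{\delta|h|}$ are the negatives of the integrals over its complement. Since $|\nabla\ell_+-\nabla\ell_-|\le C\e$, \eqref{ann} and \eqref{abs} bound their difference by
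\[
C\e\sum_{\rho\ge\delta|h|}\rho^{-s}\min\{1,\rho\}^{(1-s)(p-1)}\le C_\delta K^{-\varsigma}G .
\]
Collecting the terms in \eqref{eqI}, we get
\[
0\le\big(-c+C\delta^{2-\sigma}+C_\delta(K^{-\varsigma}+\iota\e^\varsigma)\big)G .
\]
This is false if we take $\delta$ small, and then $K$ large and $\iota\e$ small.

\emph{Step 5: conclusion when $\iota=1$ and $\theta\ge\sigma$.} Now $\sigma<s$ and $p>2$. Take $\delta=\frac14$ and $\tau=|h|^\nu$, where $\nu=(1-\theta)/(N+sp+1)$. Let $\zeta$ be a cut-off function between $B_\tau$ and $B_{2\tau}$. On $B_{|h|/4}$ we have $|\phi_\pm|\le C(1+k)|z|$. By \eqref{sync}, this ball contributes at most $C\e(1+k)^{p-2}|h|^{1-\sigma}\le CG/K$. Together with Steps 2 and 3, this gives
\begin{equation}\label{near}
\int\zeta I\le-cG+C\bar\e\tau^{1-\sigma}.
\end{equation}

The remaining part of the integral supplies a second negative term. Define
\[
\mathcal F_v(\xi,a)=\xi_N^s\int\Big(1-\zeta\Big(\frac{x_N}{\xi_N}(y'-\xi)\Big)\Big)\,\sg\big(v(y')-aU(\xi),y'-\xi\big)\,dy' .
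\]
With $a_x=v(x)/U(x)$ and $a_y=v(y)/U(y)$,
\[
\int(1-\zeta)I=x_N^{-s}\big(\mathcal F_v(x,a_x)-\mathcal F_v(y,a_y)\big),\qquad a_x-a_y=Z(x,y)/U(x)>0 .
\]
For $a$ near $1$ we have $\partial_a\mathcal F_v(y,a)\le-c$, because $|v-aU(y)|\simeq1$ on a ball of fixed size away from $y$. By scaling, $\mathcal F_U(\xi,a)$ does not depend on $\xi$. Admissibility gives
\[
|ag'(a)-bg'(b)|\le C|J(a)-J(b)|,\qquad|g'(a)-g'(b)|\le C|J_{p-1}(a)-J_{p-1}(b)| .
\]
Differentiate under the integral sign, and use Lemma \ref{tail} with $t=p$ and $t=p-1$. This yields $|\nabla_\xi(\mathcal F_v-\mathcal F_U)|\le C\e\tau^{-N-sp-1}=C\e|h|^{\theta-1}$ on the segment $[x,y]$. Hence
\begin{equation}\label{far}
\int(1-\zeta)I\le-cZ(x,y)+C\e|h|^\theta,\qquad Z(x,y)\ge\mu(|h|)+C_1\e|x-x_0|^j .
\end{equation}

We choose $j$ with $(j-1)\nu\min\{1,1-\sigma\}\ge1$. By Young's inequality, for every $\eta>0$,
\[
\bar\e\tau^{1-\sigma}\le\tau^{1-\sigma}\mu(|h|)+\eta\e|x-x_0|^j+C_\eta\e|h| .
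\]
For small $\eta$ and large $K$, \eqref{eqI}, \eqref{near} and \eqref{far} now give $G+\mu(|h|)\le C\e^{s/\theta}$. With $\mu_1=\e|h|^\theta\le1$, this implies
\[
K\big(\mu_1+\mu_1|h|^{-\sigma}+\mu_1^{p-1}|h|^{-sp}\big)\le C\mu_1^{s/\theta}|h|^{-s}.
\]
A weighted geometric mean of the first and third terms in the bracket is $\mu_1^{2(p-1)/p}|h|^{-s}$. A weighted geometric mean of the second and third is $\mu_1^{(p-1)(1-s)}|h|^{-s}$. So the bracket is at least $\mu_1^{s/\beta_*}|h|^{-s}\ge\mu_1^{s/\theta}|h|^{-s}$. This is a contradiction for large $K$.
\end{proof}

\end{document}
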